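\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Non-uniqueness for triangular cross-diffusion systems]{Non-uniqueness of bounded weak solutions to triangular cross-diffusion systems by spontaneous fingering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A triangular two-species cross-diffusion system is shown to possess a continuum of solutions with the same initial data. The system is the volume-filling chemotaxis model in which the signal diffuses through the space left free by the cells. There are no sources, the initial density is constant, and all solutions are smooth for positive times. For the logarithmic sensitivity, the initial signal is smooth and the solutions are bounded. For the linear sensitivity, the system is uniformly parabolic with polynomial coefficients, and the initial signal has one logarithmic singularity. The mechanism is a Saffman--Taylor instability of a radial self-similar solution, which is established by a planar limit and an index argument.
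\end{abstract}

\maketitle

\section{Introduction}

Global weak solutions are available for many cross-diffusion systems, but it is rarely known whether they are determined by their initial data. Positive answers need a special algebraic structure \cite{ChJu18,GeJu18} or a regular solution to compare with \cite{ChJu19,GHJ26}. The most promising class consists of the triangular systems
\begin{align}\label{1.tri}
  \pa_t u = \diver\big(A_{11}(u,v)\na u + A_{12}(u,v)\na v\big), \quad
  \pa_t v = \diver\big(A_{22}(u,v)\na v\big).
\end{align}
For such systems, also with reactions, Chen, Du, and J\"ungel \cite{CDJ25} proved the stability and uniqueness of bounded weak solutions; see also \cite{Win26} for a doubly degenerate nutrient-taxis model. In \cite{CDJ25}, $A_{11}$ may vanish at $u=0$ and $A_{22}$ may depend on $u$, but $v$ has to be Lipschitz continuous in space and bounded away from zero up to the initial time. It is natural to ask whether the triangular structure alone suffices. We show that it does not: uniqueness can be lost when the initial signal violates these conditions at a single point.

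We consider the equations
\begin{align}
  \pa_t u &= \diver\big(\na u - \chi u(1-u)\na S(v)\big), \label{1.u} \\
  \pa_t v &= D\diver\big((1-u)\na v\big)\quad\mbox{in }\Omega,\ t>0, \label{1.v}
\end{align}
with the initial and no-flux boundary conditions
\begin{align}\label{1.bic}
  u(0)=u^0,\quad v(0)=v^0\quad\mbox{in }\Omega, \qquad
  \na u\cdot\nu = \na v\cdot\nu = 0\quad\mbox{on }\pa\Omega.
\end{align}
Here, $u$ is the volume fraction of the cells, $v$ is a signal or nutrient, and $\chi$, $D>0$. Equation \eqref{1.u} is the volume-filling taxis equation of Painter and Hillen \cite{PaHi02}. The factor $1-u$ in \eqref{1.v} expresses that the cells obstruct the diffusion of the signal. We treat the two classical sensitivities, the linear and the logarithmic one \cite{KeSe71}.

Our assumptions are the following:
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^2$ is bounded, has a smooth boundary, and contains the origin.
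\item[(A2)] Initial signal: $v^0\in C^\infty(\overline\Omega\setminus\{0\})$ is constant near $\pa\Omega$.
\item[(A3)] Sensitivity: One of the following two cases holds.
\begin{itemize}
\item[(a)] $S(v)=v$, and $v^0(x)=\log|x|$ near the origin.
\item[(b)] $S(v)=\log v$, $v^0(x)=|x|^2$ near the origin, and $v^0>0$ in $\overline\Omega\setminus\{0\}$.
\end{itemize}
\end{itemize}

\begin{definition}[Weak solution]\label{def.weak}
A pair $(u,v)$ is a {\em weak solution} to \eqref{1.u}--\eqref{1.bic} on $(0,T)$ if $0\le u\le 1/2$, $v>0$ a.e.\ in case {\rm (b)},
\begin{align*}
  u,\,v\in C^0([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega)), \quad
  \na S(v)\in L^2(\Omega\times(0,T)),
\end{align*}
$(u,v)(0)=(u^0,v^0)$, and \eqref{1.u}--\eqref{1.v} hold in $L^2(0,T;H^1(\Omega)')$. It is called {\em bounded} if, in addition, $v\in L^\infty(0,T;W^{1,\infty}(\Omega))$.
\end{definition}

The condition $u\le 1/2$ excludes the degeneracy at $u=1$, which plays no role in this paper. We write $\theta$ for the polar angle.

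\begin{theorem}[Non-uniqueness]\label{thm.main}
There exists $D_0>0$ such that for every $D\ge D_0$ and in both cases of {\rm (A3)}, there are constants $\chi>0$ and $u^0\in(0,1/2)$ with the following property. Whenever {\rm (A1)--(A3)} hold, problem \eqref{1.u}--\eqref{1.bic} has pairwise distinct weak solutions $(u_c,v_c)$, $c\in[-1,1]$, on a common time interval $(0,T)$. They are smooth in $\overline\Omega\times(0,T]$ and satisfy
\begin{align}\label{1.grad}
  |\na u_c| + |\na S(v_c)| \le \frac{C}{|x|+\sqrt t}.
\end{align}
In case {\rm (b)}, they are bounded weak solutions. Moreover, there are $\sigma>1$, an integer $m\ge\lfloor D^{2/3}\rfloor$, and bounded continuous functions $U_0$ and $U_1\not\equiv 0$ such that, uniformly near the origin,
\begin{align}\label{1.exp}
  u_c(x,t) = U_0\bigg(\frac{|x|}{\sqrt t}\bigg)
  + c\,t^\sigma U_1\bigg(\frac{|x|}{\sqrt t}\bigg)\cos(m\theta) + O(t^{2\sigma})
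  \quad\mbox{as }t\to 0.
\end{align}
\end{theorem}

In particular, radial data in a disc generate non-radial solutions. The cells leave the minimum of the signal and clear a disc whose radius is proportional to $\sqrt t$. In this disc, the signal diffuses better than outside. A bump of the boundary therefore sees a larger signal flux and advances faster. This is the Saffman--Taylor instability \cite{SaTa58}. Since it acts at all scales, fingers emerge at $t=0$ from an infinitesimal perturbation.

Let us compare with earlier work. Carrillo, J\"ungel, Skrzeczkowski, and Yao \cite{CJSY26} constructed non-unique weak solutions to cross-diffusion systems with advection. For the parabolic--parabolic Keller--Segel model, several self-similar solutions may emanate from the same Dirac mass \cite{BCD11}. In Theorem \ref{thm.main}, there is no external drift, the diffusion matrix is nondegenerate along the solutions, and the density stays bounded. We know of no earlier example of this kind.

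The idea that a linearly unstable self-similar solution causes non-uniqueness is due to Jia and \v{S}ver\'ak \cite{JiSv15}. It was carried out with an external force by Vishik \cite{Vis18} and by Albritton, Bru\'e, and Colombo \cite{ABC22}, who also glued such solutions into bounded domains \cite{ABC23}. Algebraically growing modes of a miscible radial displacement driven by a point source were computed by Tan and Homsy \cite{TaHo87}. Our main task is to produce such a mode rigorously, with neither a force nor a source.

We set $R=D^{2/3}$ and proceed in four steps:
\begin{enumerate}[1.]
\item We construct a radial self-similar solution in $\R^2$ whose density has a front of width $\sqrt t$ at $|x|=R\sqrt t$ (Lemma \ref{lem.rad}).
\item Perturbations growing like $t^s$ are fixed points of a compact linear operator $K_s$. For the angular wave number $\lfloor R\rfloor$, the operator $K_1$ converges to an explicit planar one as $R\to\infty$ (Lemmas \ref{lem.K} and \ref{lem.lim}). The limit has the Leray--Schauder index $-1$, while the index equals $+1$ for large $s$. This gives a real growth rate (Lemma \ref{lem.eig}).
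\item We construct nonlinear solutions in $\R^2$ as power series in $ct^\sigma$ (Lemma \ref{lem.plane}). This is Poincar\'e's parametrization of an unstable manifold; see \cite{CFL03}.
\item We glue these solutions into $\Omega$ by a correction of order $t^N$ with large $N$.
\end{enumerate}

Shifting the solutions for $c=0$ and $c=1$ in time by $\tau\to 0$, we see that stability also fails for regular data.

\begin{corollary}[Loss of stability]
In case {\rm (b)}, there are two sequences of classical solutions with smooth positive initial data such that the signals are bounded in $L^\infty(0,T/2;W^{1,\infty}(\Omega))$, the difference of the initial data tends to zero uniformly, and the difference of the solutions at some fixed time does not tend to zero in $H^1(\Omega)'$.
\end{corollary}

\begin{remark}[Sharpness]\rm
In case (a), let $(u_1,v_1)$ and $(u_2,v_2)$ be weak solutions. Testing the differences of the equations with $u_1-u_2$ and $A(v_1-v_2)$, where $A>0$ is large, gives
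\begin{align*}
  \frac{d}{dt}\big(\|u_1-u_2\|_{L^2(\Omega)}^2 + A\|v_1-v_2\|_{L^2(\Omega)}^2\big)
  \le C\|\na v_1\|_{L^\infty(\Omega)}^2\|u_1-u_2\|_{L^2(\Omega)}^2.
\end{align*}
Thus, a solution with $\na v\in L^2(0,T;L^\infty(\Omega))$ is unique. By \eqref{1.grad}, our solutions miss this condition only by a logarithm.
\qed\end{remark}

\begin{remark}[Scope]\rm
Theorem \ref{thm.main} extends to cylinders $\Omega\times\Omega'\subset\R^d$, $d\ge 3$, by adding dummy variables. In case (a), the signal is unbounded at $(x,t)=(0,0)$, and in case (b), the coefficient $A_{12}$ is singular where $v=0$. By \cite{CDJ25}, some defect of this kind is unavoidable. We do not cover all parameters: $D$ is large, $\chi$ is of order $D^{4/3}$, and $u^0$ is of order $D^{-2/3}$. The dependence of $A_{22}$ on $u$ is essential to our proof, so the theorem says nothing about nutrient-taxis models with $A_{22}=1$.
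\qed\end{remark}

Section \ref{sec.aux} contains two linear lemmas, and Theorem \ref{thm.main} is proved in Section \ref{sec.proof}.

\section{Auxiliary results}\label{sec.aux}

We write $r=|\xi|$ for $\xi\in\R^2$ and $\|\cdot\|$ for the norm of $L^2(\R^2)$. The first lemma concerns the scalar equation
\begin{align}\label{2.eq}
  sph - \frac{M}{r^2}\xi\cdot\na h - \diver(\gamma\na h) - B\cdot\na h
  = \diver F + h_0\quad\mbox{in }\R^2.
\end{align}
Here, $p$, $\gamma\in L^\infty(\R^2)$ have positive lower bounds, $p$ is radial, and $M(r)=\int_0^r yp(y)dy$. We assume that either $s\ge 1$ and $|B|^2\le 2p\gamma$, or $s\ge 0$ and $B=0$.

\begin{lemma}\label{lem.scal}
For $F$, $h_0\in L^2(\R^2)$, equation \eqref{2.eq} has exactly one solution $h\in L^2(\R^2)\cap H^1_{\rm loc}(\R^2)$. It satisfies
\begin{align}
  \int_{\R^2}\big((s+\tfrac12)ph^2 + \gamma|\na h|^2\big)d\xi
  &= \int_{\R^2}\big(hB\cdot\na h + hh_0 - F\cdot\na h\big)d\xi, \label{2.id} \\
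  \int_{\R^2}\omega^2\big((s+1)ph^2 + \gamma|\na h|^2\big)d\xi
  &\le C\int_{\R^2}\bigg(\omega^2\frac{|F|^2}{\gamma} + \omega^2\frac{h_0^2}{p}
  + |\na\omega|^2\gamma h^2\bigg)d\xi \label{2.est}
\end{align}
for $\omega=1$ and $\omega=r$, with an absolute constant $C$. If $p$ is constant, $\gamma\in W^{2,\infty}(\R^2)$, $B=F=0$, and $s\ge 1$, then
\begin{align}\label{2.high}
  \|h\|_{H^{j+2}(\R^2)}\le C(p,\gamma)\|h_0\|_{H^j(\R^2)}, \quad j=0,1.
\end{align}
\end{lemma}

\begin{proof}
We test \eqref{2.eq} with $\omega^2\zeta^2h$, where $\omega=1$ or $\omega=\min\{r,L'\}$, and $\zeta=\zeta_1(r/L)$ is a standard cutoff. Since $\diver(M\xi/r^2)=p$, the drift term contributes
\begin{align*}
  \frac12\int_{\R^2}h^2\Big(p\omega^2\zeta^2 + \frac{M}{r}(\omega^2)'\zeta^2
  + \frac{M}{r}\omega^2(\zeta^2)'\Big)d\xi.
\end{align*}
The second summand is nonnegative. The third one disappears as $L\to\infty$, because $M/r^2$ and $r\zeta'$ are bounded and $h\in L^2(\R^2)$. Furthermore, $|hB\cdot\na h|\le\frac12\gamma|\na h|^2+ph^2$. By Young's inequality, the limits $L\to\infty$ and then $L'\to\infty$ give \eqref{2.est}, \eqref{2.id}, and uniqueness. A solution is obtained as a weak limit of the Lax--Milgram solutions on large discs with zero boundary values.

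If $p$ is constant, then $M/r^2=p/2$. Hence, $\pa_ih$ solves \eqref{2.eq} with $s-\frac12$ in place of $s$ and the right-hand side $\diver(\pa_i\gamma\na h+h_0e_i)$. Applying \eqref{2.est} gives \eqref{2.high} for $j=0$. One more differentiation leads to the parameter $s-1\ge 0$ and gives the case $j=1$.
\end{proof}

Next, we introduce the planar limit problem. Let
\begin{align*}
  \rho(z) = (2\pi)^{-1/2}e^{-z^2/2}, \quad \Phi(z) = \int_{-\infty}^z\rho(y)dy.
\end{align*}
If $f\in L^2(\R)$ solves $-f''-zf'+\mu f=0$ with $\mu\ge 0$, the cutoff argument above shows that $\int_\R(f'^2+(\mu+\frac12)f^2)dz=0$, so $f=0$. For $G\in L^2(\R)$, we define $K_\infty G=f^+/\sqrt\Phi$, where $f^+\in L^2(\R)$ solves
\begin{align}\label{2.planar}
  -(f^+)'' - z(f^+)' + 2f^+ = \rho\,(1-\pa_z^2)^{-1}f, \quad f=\sqrt\Phi\,G.
\end{align}

Recall the Leray--Schauder formula \cite[Sec.~8]{Dei85}. If $K$ is a compact linear operator on a real Banach space and $I-K$ is injective, then the index of $I-K$ equals $(-1)^\ell$, where $\ell$ is the sum of the algebraic multiplicities of the real eigenvalues of $K$ in $(1,\infty)$. The index is constant along norm-continuous paths of such operators.

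\begin{lemma}\label{lem.planar}
The operator $K_\infty$ is well defined and compact on $L^2(\R)$. There exists $\Lambda>0$ such that $I-\Lambda K_\infty$ is injective and has index $-1$.
\end{lemma}

\begin{proof}
The substitution $f^+=\rho h$ turns \eqref{2.planar} into
\begin{align*}
  -h''+zh'+3h = (1-\pa_z^2)^{-1}(\sqrt\Phi\,G).
\end{align*}
Let $H$ be the Hilbert space with the norm $\|h\|_H^2=\int_\R\rho(h'^2+3h^2)dz$. By the Lax--Milgram lemma, the solution map $P:G\mapsto h$ is bounded from $L^2(\R)$ to $H$. An integration by parts shows that $\int_\R z^2\rho h^2dz\le C\|h\|_H^2$. Since $\rho/\Phi\le C(1+|z|)$, the map $J:h\mapsto\rho h/\sqrt\Phi$ is compact from $H$ to $L^2(\R)$. Thus, $K_\infty=JP$ is compact, and it has the same nonzero eigenvalues as $PJ$, with the same algebraic multiplicities. We have
\begin{align*}
  (PJh,\tilde h)_H = \frac12\int_\R\int_\R e^{-|z-y|}(\rho h)(z)(\rho\tilde h)(y)dydz.
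\end{align*}
Hence, $PJ$ is self-adjoint, and its largest eigenvalue $\mu_1$ is positive. If $h$ changes sign, then $|h|$ has a strictly larger Rayleigh quotient than $h$. So no eigenfunction for $\mu_1$ changes sign. A two-dimensional eigenspace would contain some $h\ne 0$ with $\int_\R\rho hdz=0$, so $\mu_1$ is simple. Any $\Lambda$ slightly larger than $1/\mu_1$ has the required property.
\end{proof}

The number $\Lambda$ is fixed from now on.

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

We set $\beta=1/D$, $u=\kappa a$, and $\psi=\chi S(v)$. Then \eqref{1.u}--\eqref{1.v} becomes
\begin{align}\label{3.sys}
  \pa_t a = \Delta a - \diver(aw), \quad
  \beta\pa_t\psi = \diver w + \eta w\cdot\na\psi, \quad w = (1-\kappa a)\na\psi,
\end{align}
and $\psi(x,0)=Q\log|x|$ near the origin. Here, $Q=\chi$, $\eta=0$ in case (a), and $Q=2\chi$, $\eta=2/Q$ in case (b). We introduce
\begin{align*}
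  q_0(r) = Q(1-e^{-\beta r^2/4})\quad\mbox{in case (a)}, \qquad
  q_0(r) = \frac{Qr^2}{r^2+4/\beta}\quad\mbox{in case (b)},
\end{align*}
and choose the parameters as follows:
\begin{align}\label{3.par}
  \beta = R^{-3/2}, \quad \kappa = \frac{2\Lambda}{R}, \quad
  Q\mbox{ such that }q_0(R)=\frac{R^2}{2}.
\end{align}
Then $Q=(1+o(1))R^2/2$ and $\kappa\beta Q=O(R^{-1/2})$ as $R\to\infty$. We write $\xi=x/\sqrt t$, $r=|\xi|$, and $z=r-R$. Up to Lemma \ref{lem.eig}, $R$ is large and the constants $C$ do not depend on $R$.

\begin{lemma}\label{lem.rad}
System \eqref{3.sys} has a smooth radial solution $a=\bar a(\xi)$, $\psi=\frac Q2\log t+\bar\psi(\xi)$ in $\R^2\times(0,\infty)$. Set $\bar\lambda=1-\kappa\bar a$, $\bar w=\bar\lambda\na\bar\psi$, $\delta=\diver\bar w$, and $b=\bar\lambda\bar\psi'-r/2$. Then:
\begin{enumerate}[\rm (i)]
\item $0<\inf\bar a\le\sup\bar a\le 2$. As $r\to\infty$, $\bar a$ tends to a limit $a_\infty$ and $\bar\psi-Q\log r\to 0$. Moreover, $\bar a$, $\na\bar\psi\in W^{2,\infty}(\R^2)$, and $(1+r)(|\na\bar a|+|\na\bar\psi|)$ is bounded.
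\item $\kappa r|\na\bar\psi|\le CR$, $\ \kappa^2\bar a|\na\bar\psi|^2\le C$, and $2\eta|\bar w|\le\sqrt\beta$.
\item As $R\to\infty$, we have $b\to-z$, $\delta\to 0$, $\kappa\bar\psi'\to\Lambda$ locally uniformly in $z$, and $\bar a\to\Phi$, $\bar a'/\sqrt{\bar a}\to\rho/\sqrt\Phi$ uniformly in $z>-R$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: Construction.} With $q=r\bar\lambda\bar\psi'$ and $M(r)=\int_0^ry\bar a(y)dy$, the profile equations read as
\begin{align}\label{3.ode}
  q' = \frac{\beta r}{2}\Big(Q-\frac{q}{\bar\lambda}\Big) - \frac{\eta q^2}{\bar\lambda r}, \qquad
  \bar a' = b\bar a + \frac{M}{r}, \qquad b = \frac qr-\frac r2,
\end{align}
and $\delta=q'/r$. For the moment, we replace $\bar\lambda$ by $1-\kappa\min\{\bar a,2\}$. Given $\bar a(0)>0$, a contraction argument for the continuous functions $\bar a$ and $q/r^2$ yields a local solution that depends continuously on $\bar a(0)$.

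The function $q_0$ solves the first equation with $\bar\lambda=1$, and $q_0'\ge 0$. Hence, $q_0$ is a supersolution and $(1-2\kappa)q_0$ is a subsolution:
\begin{align}\label{3.q}
  (1-2\kappa)q_0\le q\le q_0\le\min\{Q,\tfrac12Q\sqrt\beta\,r\}.
\end{align}
The equation for $\bar a$ is linear for given $q$, so the solution is global and positive. The value $\bar a(R)$ tends to $0$ as $\bar a(0)\to 0$ and, since $\bar a'\ge-r\bar a/2$, to $\infty$ as $\bar a(0)\to\infty$. We choose $\bar a(0)$ such that $\bar a(R)=1/2$.

Let $\delta_0=q_0'/r$ and $b_0=q_0/r-r/2$. By \eqref{3.q}, $\beta q_0+\eta q_0^2/r^2\le C\beta Q$. Subtracting the equations for $q$ and $q_0$, we find that $|\delta-\delta_0|\le C\kappa\beta Q$ and $(q_0-q)'\le C\kappa\beta Qr\bar a$. The explicit formulas give $0\le\delta_0\le CR^{-1/2}$ for $r\ge R/2$. Since $(rb_0)'=r(\delta_0-1)$ and $b_0(R)=0$, we obtain for $r\ge R/2$
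\begin{align}\label{3.b}
  |\delta|\le\frac{C}{\sqrt R}, \quad
  b_0 = \big(1+O(R^{-1/2})\big)\frac{R^2-r^2}{2r}, \quad
  0\le b_0-b\le\frac{C}{\sqrt R}\int_0^r\bar a\,dy.
\end{align}

{\em Step 2: The region $r\le R$.} The function $q_0/r^2$ is decreasing and close to $2$ at $r=R/2$. Thus, $0\le b\le CR^2$ on $(0,R/2]$. On $[R/2,R]$, \eqref{3.q} and \eqref{3.b} give $|z|/2-C\le b\le C|z|$. We infer from $\bar a'\ge b\bar a$ that
\begin{align}\label{3.core}
  \bar a(r)\le Ce^{-z^2/20}, \quad \bar a(y)\le C\bar a(r)
  \quad\mbox{for }0\le y\le r\le R.
\end{align}
Therefore, $M/r\le\int_0^r\bar ady\le C\sqrt{\bar a(r)}\,e^{-z^2/40}$, and \eqref{3.ode} shows that
\begin{align}\label{3.core2}
  |\bar a'|/\sqrt{\bar a}\le Ce^{-z^2/50}\quad\mbox{for }r\le R.
\end{align}

{\em Step 3: The region $r\ge R$.} Differentiating \eqref{3.ode} gives
\begin{align}\label{3.sec}
  \bar a'' = (b-1/r)\bar a' + \delta\bar a,
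\end{align}
and $b\le b_0\le-z/3$ for $z\ge 0$. With $a^*(r)=\max_{[R,r]}\bar a$, variation of constants yields
\begin{align}\label{3.out}
  |\bar a'(r)|\le Ce^{-z^2/6} + \frac{Ca^*(r)}{\sqrt R\,(1+z)}.
\end{align}
Integrating and using $R^{-1/2}\log R\to 0$, we see that $a^*(R^3)\le C$.

For $r\ge R^3$, we set $A=2M/r^2$ and $d=\bar a-A$. By \eqref{3.ode},
\begin{align*}
  \bar a' = \frac qr\bar a-\frac r2d, \quad A' = \frac 2rd, \quad
  d' = -\Big(\frac r2+\frac 2r\Big)d + \frac qr\bar a.
\end{align*}
The first identity and \eqref{3.out} give $|d|\le CQ/r^2$ at $r=R^3$. The third identity then gives $|d|\le CQa^*/r^2$ for all $r\ge R^3$, and so $|A'|\le CQa^*/r^3$. Consequently, $\bar a\le C$, the limit $a_\infty$ exists, the oscillation of $\bar a$ on $[R^3,\infty)$ is $O(R^{-4})$, and $|\bar a'|\le CQ/r$ there. Together with \eqref{3.out}, this means that for $z\ge L\ge 0$,
\begin{align}\label{3.tail}
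  |\bar a'(r)| + |\bar a(r)-\bar a(R+L)|\le Ce^{-L^2/6} + CR^{-1/2}\log R.
\end{align}

{\em Step 4: Conclusion.} By \eqref{3.b} and the bounds for $\bar a$, we have $b\to-z$ and $\delta\to 0$ locally uniformly. In view of \eqref{3.sec}, every sequence $R\to\infty$ has a subsequence along which $\bar a$ converges in $C^1_{\rm loc}(\R)$ to a solution to $a''=-za'$ with $a(-\infty)=0$ and $a(0)=1/2$. This solution is $\Phi$. The uniform convergences in (iii) follow from \eqref{3.core}, \eqref{3.core2}, and \eqref{3.tail}. In particular, $\bar a\le 2$, so the truncation is inactive, and $a_\infty>0$. Also, $\kappa\bar\psi'=\kappa(b+r/2)/\bar\lambda\to\Lambda$. This proves (iii).

The first two bounds in (ii) follow from \eqref{3.q}, where we use \eqref{3.core} for $r\le R/2$. The third one holds since $q_0/r\le Q\sqrt\beta/4$ in case (b).

Finally, fix $R$. The function $e=Q\bar\lambda-q$ solves $e'=-\beta re/(2\bar\lambda)+O(1/r)$, so $e=O(r^{-2})$ as $r\to\infty$. As $r\bar\psi'=Q-e/\bar\lambda$, the function $\bar\psi-Q\log r$ has a limit, which we normalize to zero. Moreover, \eqref{3.ode} and \eqref{3.sec} show that $q'=O(1/r)$ and that $q''$ and $\bar a''$ are bounded. Smoothness at the origin follows from elliptic regularity. This proves (i).
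\end{proof}

We linearize \eqref{3.sys} at this solution. A perturbation $t^s(f,\varphi)(\xi)$ of $(a,\psi)$ leads to the equations
\begin{align}
  sf - \tfrac12\xi\cdot\na f - \Delta f + \diver(f\bar w) + \diver(\bar aW) &= h_1, \label{3.L1} \\
  \beta\big(s\varphi-\tfrac12\xi\cdot\na\varphi\big) - \diver W
  - \eta\big(2\bar w\cdot\na\varphi - F\cdot\na\bar\psi\big) &= h_2 \label{3.L2}
\end{align}
with $h_1=h_2=0$, where
\begin{align*}
  F = \kappa f\na\bar\psi, \quad W = \bar\lambda\na\varphi - F.
\end{align*}
For given $f$, equation \eqref{3.L2} has the form \eqref{2.eq} with $p=\beta$, $\gamma=\bar\lambda\ge 1/2$, and $B=2\eta\bar w$. The condition on $B$ holds by Lemma \ref{lem.rad} (ii). For given $W$, we substitute $f=\bar ag$ in \eqref{3.L1} and use \eqref{3.ode} to obtain
\begin{align}\label{3.g}
  s\bar ag - \frac{M}{r^2}\xi\cdot\na g - \diver(\bar a\na g) = -\diver(\bar aW) + h_1.
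\end{align}
This is \eqref{2.eq} with $p=\gamma=\bar a$ and $B=0$.

Let $s\ge 1$ and $h_1=h_2=0$. Given $f\in L^2(\R^2)$, we compute $\varphi$ and $W$ from \eqref{3.L2}, then $g$ from \eqref{3.g}, and we set $K_sf=\bar ag$. The solutions to the linearized system are the fixed points of $K_s$. We use the equivalent norm $\|f\|_*=\|f/\sqrt{\bar a}\|$.

\begin{lemma}\label{lem.K}
The operator $K_s$ is compact on $L^2(\R^2)$ and norm-continuous in $s\ge 1$, and
\begin{align}
  & \|\na\varphi\| + \|W\|\le C\|f\|_*, \quad
  \|\diver W\|\le C\sqrt{s/R}\,\|f\|_*, \quad
  \|K_sf\|_*\le Cs^{-1/2}\|f\|_*, \label{3.bounds} \\
  & \int_{\R^2}\bar a\big((s+\tfrac12)g^2+|\na g|^2\big)d\xi
  = -\int_{\R^2}\big(\na\bar a\cdot W + \bar a\diver W\big)g\,d\xi. \label{3.energy}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.rad} (ii), we have $\|F\|\le C\|f\|_*$, $\|rF\|\le CR\|f\|_*$, and $\eta|\na\bar\psi|\le\sqrt\beta$. Estimate \eqref{2.est} with $\omega=1$ and $\omega=r$ gives
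\begin{align*}
  \|\na\varphi\| + \sqrt{\beta s}\,\|\varphi\|\le C\|f\|_*, \quad
  \|r\na\varphi\|\le C(\|rF\|+\|\varphi\|)\le CR\|f\|_*,
\end{align*}
where we used $\beta^{-1/2}\le R$. We read off from \eqref{3.L2} that $\|\diver W\|\le C(\sqrt{\beta s}+\beta R)\|f\|_*$, which implies the second bound in \eqref{3.bounds}. Applying \eqref{2.est} and \eqref{2.id} to \eqref{3.g} yields the third bound and \eqref{3.energy}.

For fixed $R$, we know that $\|rW\|$ is bounded by a multiple of $\|f\|$. By \eqref{2.est}, the same holds for $\|rg\|+\|\na g\|$, so $K_s$ is compact. Continuity in $s$ follows by applying \eqref{2.est} to the differences of the equations.
\end{proof}

By \eqref{3.bounds}, there is $s_*>1$, independent of $R$, such that $\|K_sf\|_*\le\frac12\|f\|_*$ for all $s\ge s_*$. The operator $K_s$ commutes with rotations and reflections, so it preserves the functions $f(r)\cos(m\theta)$. We identify such a function with
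\begin{align*}
  G(z) = \sqrt{\frac{r}{R\bar a}}\,f(r), \quad z>-R.
\end{align*}
Up to a constant factor, this is an isometry from $\|\cdot\|_*$ to $L^2(-R,\infty)$. We denote the induced operator by $K_{R,m,s}$. It acts on $L^2(\R)$ by restriction to $(-R,\infty)$ and extension by zero.

\begin{lemma}\label{lem.lim}
Let $R_j\to\infty$ and $G_j\rightharpoonup G$ weakly in $L^2(\R)$. Then, strongly in $L^2(\R)$,
\begin{align*}
  K_{R_j,\lfloor R_j\rfloor,1}G_j\to\Lambda K_\infty G, \qquad
  K_{R_j,0,s_j}G_j\to 0\quad\mbox{for any }s_j\in[1,s_*].
\end{align*}
\end{lemma}

\begin{proof}
We treat both cases together and omit the index $j$. It suffices to argue along subsequences. Thus, $s$ converges and $m/R\to k\in\{0,1\}$. We use the same letters for the functions and their radial factors, and we write $W=W_1\cos(m\theta)e_r+W_2\sin(m\theta)e_\theta$. Then
\begin{align*}
  W_1 = \bar\lambda\varphi'-\kappa\bar\psi'f, \quad
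  W_2 = -\bar\lambda\frac mr\varphi, \quad
  \diver W = W_1'+\frac1rW_1+\frac mrW_2.
\end{align*}
The bounds of Lemma \ref{lem.K} hold for these factors with respect to the measure $(r/R)dz$. In particular, $\diver W\to 0$ in $L^2$ of this measure.

{\em Step 1: Weak limits.} By Lemma \ref{lem.rad} (iii), $f\rightharpoonup f_\infty=\sqrt\Phi\,G$ in $L^2_{\rm loc}(\R)$. We may assume that $\sqrt{r/R}\,W_1\rightharpoonup W_\infty$ in $L^2(\R)$. If $m=0$, then $W_\infty'=0$, so $W_\infty=0$. If $k=1$, then $\varphi$ has a weak limit $\varphi_\infty$ in $H^1_{\rm loc}(\R)$, and
\begin{align*}
  W_\infty = \varphi_\infty'-\Lambda f_\infty, \quad W_\infty' = \varphi_\infty.
\end{align*}
This implies that $W_\infty=-\Lambda(1-\pa_z^2)^{-1}f_\infty$.

By \eqref{3.bounds} and \eqref{2.est}, $g$ is bounded in $H^1_{\rm loc}(\R)$. So $g\to g_\infty$ locally uniformly, and the output $G^+=\sqrt{\bar ar/R}\,g$ converges to $\sqrt\Phi\,g_\infty$ weakly in $L^2(\R)$ and strongly in $L^2_{\rm loc}(\R)$. The function $f^+=\bar ag$ solves
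\begin{align*}
  -(f^+)'' + \Big(b-\frac1r\Big)(f^+)' + \Big(s+\frac{m^2}{r^2}+\delta\Big)f^+
  = -\bar a'W_1 - \bar a\diver W.
\end{align*}
In the limit, $f^+_\infty=\Phi g_\infty\in L^2(\R)$ satisfies
\begin{align}\label{3.limeq}
  -(f_\infty^+)'' - z(f_\infty^+)' + (s+k^2)f_\infty^+ = -\rho W_\infty.
\end{align}
The $L^2(\R)$ solution is unique. Hence, the weak limit of $G^+$ is $\Lambda K_\infty G$ in the first case and zero in the second one.

{\em Step 2: Strong convergence.} The factor $\bar a'/\sqrt{\bar a}$ converges uniformly to $\rho/\sqrt\Phi$, which vanishes at $\pm\infty$. Therefore, $(\bar a'/\sqrt{\bar a})G^+$ converges strongly in $L^2(\R)$, and \eqref{3.energy} shows that
\begin{align*}
  \int_{-R}^\infty\bar a\Big(\big(s+\tfrac12\big)g^2+g'^2+\frac{m^2}{r^2}g^2\Big)\frac rRdz
  \to-\int_\R\rho W_\infty g_\infty dz.
\end{align*}
On the other hand, the left-hand side of \eqref{3.limeq} equals
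\begin{align*}
  (s+k^2)\Phi g_\infty-(\Phi g_\infty')'-(\rho+z\Phi)g_\infty',
\end{align*}
where $(\rho+z\Phi)'=\Phi$ and $|\rho+z\Phi|\le C(1+|z|)\Phi$. Testing with $g_\infty$ times a cutoff gives
\begin{align*}
  \int_\R\Phi\big((s+\tfrac12)g_\infty^2+g_\infty'^2+k^2g_\infty^2\big)dz
  = -\int_\R\rho W_\infty g_\infty dz.
\end{align*}
So the energies converge. Each of their three parts is lower semicontinuous, and therefore each part converges. In particular, the $L^2(\R)$ norm of $G^+$ converges to the norm of its weak limit, which proves the strong convergence.
\end{proof}

Let $X$ be the space of $L^2(\R^2)$ functions that are invariant under the rotation by $2\pi/\lfloor R\rfloor$.

\begin{lemma}\label{lem.eig}
For all sufficiently large $R$, there exists $\sigma>1$ such that:
\begin{enumerate}[\rm (i)]
\item System \eqref{3.L1}--\eqref{3.L2} with $s=\sigma$ and $h_1=h_2=0$ has a solution $(f_1,\varphi_1)\in H^3(\R^2)^2$, where $f_1\ne 0$, both components are radial functions times $\cos(m\theta)$, and $m$ is a positive multiple of $\lfloor R\rfloor$.
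\item For $s=j\sigma$, $j=2,3,\ldots$, and $h_1$, $h_2\in X\cap H^1(\R^2)$, the system has a unique solution in $(X\cap H^3(\R^2))^2$, and $\|(f,\varphi)\|_{H^3}\le C_R\|(h_1,h_2)\|_{H^1}$ with $C_R$ independent of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\lfloor R\rfloor$. We claim that $I-\vartheta K_{R,n,1}-(1-\vartheta)\Lambda K_\infty$ is injective for all $\vartheta\in[0,1]$ if $R$ is large. Otherwise, we find $R_j\to\infty$ and unit vectors $G_j\rightharpoonup G$ in the corresponding kernels. By Lemma \ref{lem.lim} and the compactness of $K_\infty$, we have $G_j\to\Lambda K_\infty G$ strongly. Then $G=\Lambda K_\infty G$ is a unit vector, which contradicts Lemma \ref{lem.planar}.

Thus, $I-K_{R,n,1}$ has index $-1$, whereas $I-K_{R,n,s_*}$ has index $+1$. It follows that $I-K_{R,n,s}$ is not injective for some $s\in(1,s_*)$. The same compactness argument shows that $I-K_{R,0,s}$ is injective for all $s\in[1,s_*]$ if $R$ is large.

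The set of all $s\ge 1$ for which $I-K_s$ is not invertible on $X$ is closed, contained in $[1,s_*)$, and contains a point larger than one. Let $\sigma$ be its maximum. The kernel of $I-K_\sigma$ in $X$ is nontrivial and invariant under rotations and reflections. Hence, it contains a function $f_1\ne 0$ of the stated form with $m\ge 0$, and we have just excluded $m=0$.

The operators $(I-K_{j\sigma})^{-1}$, $j\ge 2$, exist on $X$. They are uniformly bounded, because $\|K_sf\|_*\le\frac12\|f\|_*$ for $s\ge s_*$. The inhomogeneous system is equivalent to $f=K_sf+\tilde f$, where $\tilde f$ is computed from $h_1$, $h_2$ by solving \eqref{3.L2} with $F=0$ and then \eqref{3.g}. By \eqref{2.est}, we obtain a unique solution, which is bounded in $H^1(\R^2)$ uniformly in $j$.

We move all terms of lower order to the right-hand sides and apply \eqref{2.high} alternately to \eqref{3.L2} and \eqref{3.L1}. In view of Lemma \ref{lem.rad} (i), this bounds successively $\varphi$ in $H^2$, $f$ in $H^2$, $\varphi$ in $H^3$, and $f$ in $H^3$. The same argument applies to $(f_1,\varphi_1)$.
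\end{proof}

We now fix such an $R$, large enough that $\kappa\le 1/10$, and set $u^0=\kappa a_\infty$. This determines $D$ and $\chi$. From here on, the constants may depend on $R$, but not on $c\in[-1,1]$.

\begin{lemma}\label{lem.plane}
There exists $T_0>0$ such that for $|c|\le 1$, system \eqref{3.sys} has a solution in $\R^2\times(0,T_0)$ of the form
\begin{align}\label{3.series}
  (a_c,\psi_c) = \Big(\bar a,\frac Q2\log t+\bar\psi\Big)
  + \sum_{j=1}^\infty(ct^\sigma)^j(f_j,\varphi_j),
\end{align}
where the profiles are evaluated at $\xi=x/\sqrt t$ and the series converges absolutely in $H^3(\R^2)$. It satisfies $0<\inf a_c\le\sup a_c\le 3$ and
\begin{align}\label{3.scale}
  |\pa_t^i\na^k(a_c,\psi_c)|\le C_{ik}t^{-i-k/2}\quad\mbox{for }i+k\ge 1.
\end{align}
For $x\ne 0$, it is smooth up to $t=0$, with the initial values $(a_\infty,Q\log|x|)$.
\end{lemma}

\begin{proof}
The terms in \eqref{3.sys} that are nonlinear in the perturbation $Y=(f,\varphi)$ are quadratic or cubic. Since $H^2(\R^2)$ is an algebra and $\bar a$, $\na\bar\psi\in W^{2,\infty}(\R^2)$, they are given by bounded multilinear maps $N_2$, $N_3$ from $H^3$ to $H^1$, which preserve the symmetry defining $X$. We insert \eqref{3.series} and compare the powers of $ct^\sigma$. For $j=1$, we take the solution of Lemma \ref{lem.eig} (i). For $j\ge 2$, the function $Y_j=(f_j,\varphi_j)$ has to solve \eqref{3.L1}--\eqref{3.L2} with $s=j\sigma$ and
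\begin{align*}
  (h_1,h_2) = \sum_{i+k=j}N_2(Y_i,Y_k) + \sum_{i+k+l=j}N_3(Y_i,Y_k,Y_l).
\end{align*}
Lemma \ref{lem.eig} (ii) determines $Y_j$ recursively. By induction, $\|Y_j\|_{H^3}$ is bounded by the $j$th Taylor coefficient of the solution $y(\zeta)$ to
\begin{align*}
  y = \|Y_1\|_{H^3}\zeta + C(y^2+y^3), \quad y(0)=0,
\end{align*}
which is analytic near $\zeta=0$. So the series converges for small $t$ and may be differentiated term by term, and it solves \eqref{3.sys} in the sense of distributions.

Because of $H^3(\R^2)\hookrightarrow W^{1,\infty}(\R^2)$, Lemma \ref{lem.rad} (i) gives the bounds for $a_c$ if $T_0$ is small, the convergence to the initial values for $x\ne 0$, and
\begin{align}\label{3.grad}
  |\na a_c|+|\na\psi_c|\le\frac{C}{|x|+\sqrt t}+Ct^{\sigma-1/2}.
\end{align}

The remaining statements follow from scalar parabolic theory \cite[Chaps.~III--IV]{LSU68}. On a cylinder where both gradients are bounded, the first equation in \eqref{3.sys} shows that $a_c$ is H\"older continuous. The second equation then gives $\psi_c\in W^{2,1}_p$ for all $p<\infty$, the first one gives $a_c\in W^{2,1}_p$, and Schauder estimates apply alternately to both equations. On cylinders of radius $\sqrt t/2$, this proves \eqref{3.scale} by scaling. Away from $x=0$, the gradients are bounded up to $t=0$ by \eqref{3.grad}, and the initial values are smooth. So the same argument applies up to $t=0$.
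\end{proof}

It remains to transfer these solutions to $\Omega$. We work with $(u,\psi)$ and write $u^{\rm in}=\kappa a_c$, $\psi^{\rm in}=\psi_c$.

\medskip
{\em Step 1: An approximate solution.} Choose $\varepsilon>0$ such that the disc $B_{3\varepsilon}$ lies in $\Omega$ and $\chi S(v^0)=Q\log|x|$ there. In $\overline\Omega\setminus\{0\}$, the equations and the data $(u^0,\chi S(v^0))$ determine all time derivatives at $t=0$. These derivatives vanish near $\pa\Omega$. By Borel's lemma, there is a smooth pair $(u^{\rm out},\psi^{\rm out})$ on $(\overline\Omega\setminus B_{\varepsilon/2})\times[0,1]$ that has this Taylor series in $t$ and is constant near $\pa\Omega$. On $B_{3\varepsilon}\setminus B_{\varepsilon/2}$, the inner solution has the same Taylor series. With a cutoff $\zeta\in C_0^\infty(B_{2\varepsilon})$ equal to one in $B_\varepsilon$, we set
\begin{align*}
  (\hat u,\hat\psi) = \zeta(u^{\rm in},\psi^{\rm in}) + (1-\zeta)(u^{\rm out},\psi^{\rm out}).
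\end{align*}
This pair satisfies the boundary conditions and \eqref{3.scale}, and $0<\inf\hat u\le\sup\hat u\le 2/5$ for small times. It solves the equations up to a smooth residual that vanishes to infinite order at $t=0$.

\medskip
{\em Step 2: The linearized problem.} Linearizing at $(\hat u,\hat\psi)$ gives, for $Z=(Z_1,Z_2)$ with homogeneous Neumann conditions,
\begin{align*}
  \pa_tZ_1 &= \diver\big(\na Z_1-\hat u(1-\hat u)\na Z_2-(1-2\hat u)Z_1\na\hat\psi\big)+h_1, \\
  \beta\pa_tZ_2 &= \diver\big((1-\hat u)\na Z_2-Z_1\na\hat\psi\big)
  + \eta\big(2(1-\hat u)\na\hat\psi\cdot\na Z_2-Z_1|\na\hat\psi|^2\big)+h_2.
\end{align*}
We test with $Z_1$ and $AZ_2$, where $A$ is so large that the term $\na Z_1\cdot\na Z_2$ is absorbed. Since $|\na\hat\psi|\le Ct^{-1/2}$, the function $E=\|Z_1\|_{L^2(\Omega)}^2+A\beta\|Z_2\|_{L^2(\Omega)}^2$ satisfies
\begin{align}\label{3.E}
  \frac{dE}{dt}\le\frac{C_*}{t}E + C\|h\|_{L^2(\Omega)}^2.
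\end{align}
Fix $\alpha\in(0,1)$ and $N>\max\{C_*,2\sigma,6\}$, and define
\begin{align*}
  |h|_N &= \sup_{0<t\le T}t^{-N}\|h\|_{C^{\alpha,\alpha/2}(\overline\Omega\times[t/2,t])}, \\
  [Z]_N &= \sup_{0<t\le T}t^{-N}\|Z\|_{C^{2+\alpha,1+\alpha/2}(\overline\Omega\times[t/2,t])}.
\end{align*}

Let $|h|_{N+3}\le 1$. We cut $h$ off near $t=0$, solve with zero initial data, and remove the cutoff. By \eqref{3.E}, this gives a solution with $E(t)\le Ct^{2N+7}$, and it is the only one with $E(t)=O(t^{2N})$. The principal part is triangular with positive diagonal, so the local Schauder estimates for parabolic systems \cite[Chap.~VII]{LSU68} apply. By \eqref{3.scale}, they are uniform on rescaled cylinders of radius $\sqrt t/2$. They bound the rescaled $C^{2+\alpha,1+\alpha/2}$ norm of $Z$ by $C(t^{N+3}+t^{-1/2}t^{N+7/2})$. Undoing the scaling costs at most a factor $t^{-3/2}$. Hence,
\begin{align}\label{3.lin}
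  [Z]_N\le C|h|_{N+3},
\end{align}
where $C$ does not depend on the small time $T$.

\medskip
{\em Step 3: The correction.} We look for $(u,\psi)=(\hat u,\hat\psi)+Z$. Then $Z$ has to solve the linearized problem with $h=h_0+\mathcal N(Z)$. Here, $h_0$ is the residual, so $|h_0|_{N+3}\le CT$. The term $\mathcal N(Z)$ is a sum of quadratic and cubic expressions in $Z$, $\na Z$, $\Delta Z$, whose coefficients have H\"older norms $O(t^{-2})$ on $\overline\Omega\times[t/2,t]$. Thus,
\begin{align*}
  |\mathcal N(Z)-\mathcal N(\tilde Z)|_{N+3}\le CT^{N-5}[Z-\tilde Z]_N
  \quad\mbox{if }[Z]_N,\ [\tilde Z]_N\le 1.
\end{align*}
By \eqref{3.lin} and the contraction principle, there is a solution with $[Z]_N\le 1$ for some $T>0$ that does not depend on $c$.

We set $u_c=u$ and $v_c=S^{-1}(\psi/\chi)$. This is a classical solution for $t>0$, and it is smooth by Schauder theory. It satisfies $0<u_c<1/2$ if $T$ is small. Estimate \eqref{1.grad} follows from \eqref{3.grad}, since $\sigma>1$ and $\Omega$ is bounded. Its right-hand side belongs to $L^2(\Omega\times(0,T))$. Moreover,
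\begin{align*}
  \psi = Q\log(|x|+\sqrt t)+O(1),
\end{align*}
so the initial data are attained in $L^2(\Omega)$ by dominated convergence. In case (b), it follows that $v_c\le C(|x|+\sqrt t)^2$, and hence $|\na v_c|=v_c|\na S(v_c)|\le C$. Therefore, $(u_c,v_c)$ is a weak solution in the sense of Definition \ref{def.weak}, and it is bounded in case (b).

Finally, \eqref{3.series} and $N>2\sigma$ give \eqref{1.exp} in $B_\varepsilon$, where $U_0=\kappa\bar a$ and $U_1(r)\cos(m\theta)=\kappa f_1$. Since $f_1\ne 0$, different values of $c$ yield different solutions. The proof of Theorem \ref{thm.main} is complete.

\end{document}
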